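\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\newtheorem{construction}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\dom}{\mathfrak{D}}
\newcommand{\dbar}{\overline{\partial}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Real}{Re}
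\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Peetre's theorem and automatic continuity on complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Peetre's theorem for holomorphic vector bundles on compact quotients of bounded symmetric domains: every $\CC$-linear morphism between their sheaves of sections is a differential operator of finite order. We also remove the continuity hypothesis from Ishimura's theorem on complex tori and on all manifolds fibred in compact curves of positive genus. On these manifolds, every additive endomorphism of the structure sheaf is a differential operator of possibly infinite order.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Peetre's theorem~\cite{Pe59} characterises differential operators by locality alone. On a smooth manifold, a linear morphism between the sheaves of smooth sections of two vector bundles is locally a differential operator of finite order. No continuity is assumed. The goal of this article is to prove theorems of this kind for holomorphic sections.

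Two difficulties arise on a complex manifold $X$. The first is that the order may be infinite. For example,
\begin{equation*}
 \sum_{m\geq0}\frac{1}{(m!)^{2}}\frac{d^{m}}{dz^{m}}
\end{equation*}
is an endomorphism of the sheaf $\cO$ of holomorphic functions on $\CC$. Such series form Sato's sheaf $\cD^{\infty}$ of differential operators of infinite order~\cite{SKK73}.

The second difficulty is continuity. Peetre obtains it by adding up bump functions with disjoint supports, and the identity theorem rules this out for holomorphic functions. The known results therefore take continuity as a hypothesis. Ishimura~\cite{Is78} proved that the \emph{continuous} $\CC$-linear endomorphisms of $\cO$ are the sections of $\cD^{\infty}$. Prosmans--Schneiders~\cite{PS00} proved a derived version, and used it to reconstruct a perfect complex of $\cD^{\infty}$-modules from its solutions together with their topology. Ardakov--Ben-Bassat~\cite{ABB18} studied the bounded endomorphisms of $\cO$ in rigid-analytic geometry.

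This leaves the problem of whether the hypothesis of continuity can be removed. We have not found a complex manifold of positive dimension for which this is decided in the literature. We show that it can be removed on large classes of manifolds, in every dimension. Our substitute for bump functions is global: it comes from local systems and Serre duality.

\subsection{Main results}

On compact locally symmetric varieties, Peetre's theorem holds with no change at all.

\begin{thm}[Theorem~\ref{thm:peetre} and Corollary~\ref{cor:curves}]\label{intro:peetre}
Let $X$ be a compact complex manifold whose universal cover is a bounded symmetric domain, and let $E$ and $F$ be holomorphic vector bundles on $X$. Then every morphism $E\to F$ of sheaves of $\CC$-vector spaces is a differential operator of finite order.

A Riemann surface has this property if and only if it is compact of genus at least two.
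\end{thm}

\begin{remark}
Let $\cD\subseteq\cD^{\infty}$ be the sheaf of operators of finite order. The solution sheaf of the $\cD$-module $\cD\otimes_{\cO}E^{\vee}$ is $E$. Thus Theorem~\ref{intro:peetre} says that the solution functor, with values in plain sheaves of vector spaces, is fully faithful on these modules.
\end{remark}

Our second result needs neither compactness of $X$ nor $\CC$-linearity. Recall that a compact K\"ahler manifold has \emph{maximal Albanese dimension} if its holomorphic $1$-forms span the cotangent space at some point.

\begin{thm}[Theorem~\ref{thm:additive}]\label{intro:additive}
Let $X$ be a connected complex manifold. Suppose that some non-empty open subset of $X$ admits a proper holomorphic submersion whose fibres are connected K\"ahler manifolds of positive dimension and of maximal Albanese dimension. Then the action of $\cD^{\infty}$ induces an isomorphism
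\begin{equation*}
 \cD^{\infty}(X)\stackrel{\cong}{\longrightarrow}\operatorname{End}_{\ZZ}(\cO_{X})
\end{equation*}
onto the ring of all endomorphisms of $\cO_{X}$ as a sheaf of abelian groups.
\end{thm}

The base of the submersion may be a point, so this covers all complex tori and their closed connected submanifolds of positive dimension. It covers every manifold fibred in compact curves of positive genus, for example elliptic K3 surfaces and Enriques surfaces. It also applies to a suitable blow-up of any projective manifold of dimension at least two, since hypersurface sections of large degree define such a fibration. On a compact Riemann surface of genus at least two we find $\operatorname{End}_{\ZZ}(\cO_{X})=\CC$.

\begin{remark}
These results concern morphisms defined on all of $X$. Our method does not apply to Stein manifolds or to $\PP^{n}$, and we do not decide whether continuity is automatic there.
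\end{remark}

\subsection{Proof of Theorems~\ref{intro:peetre} and~\ref{intro:additive}}

Both theorems rest on one criterion, Theorem~\ref{thm:continuity}. We explain it for a $\CC$-linear endomorphism $T$ of $\cO$ on an elliptic curve $X$ with flat coordinate $w$.

Let $f$ be holomorphic on a small annulus. The branches of $w^{m}$ span a local system $L$ on $X$, and $w^{m}\otimes f$ defines a class in $H^{1}(X,L\otimes\cO)$. This construction only uses sheaves of vector spaces, so it commutes with $T$. By Serre duality, the class determines the Laurent coefficient $\oint w^{m}f\,dw$. The cohomology group is finite-dimensional, hence each coefficient of the principal part of $Tf$ depends continuously on $f$. The closed graph theorem then gives the continuity of $T$ on principal parts. To recover whole functions, we pass to a double cover of a twice punctured disc, where an odd function is determined by its principal part. Finally, Ishimura's theorem shows that $T$ is a differential operator.

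In a family, the cohomology groups are infinite-dimensional. Moreover, an additive map can be discontinuous even in finite dimension. A gliding hump argument handles both issues. The bound on the order in Theorem~\ref{intro:peetre} comes from the maximum principle and the growth of the Kobayashi metric towards the boundary.

\subsection{Structure of this article}

In \S\ref{sec:operators} we recall Ishimura's theorem and extend it to continuous additive morphisms. In \S\ref{sec:residues} we construct the local systems and the cohomology classes described above. The theorems are stated in \S\ref{subsec:theorems}. We prove the continuity criterion in \S\ref{subsec:continuity} and the finiteness of the order in \S\ref{subsec:order}. Appendix~\ref{app} contains two lemmas from functional analysis.

\subsection{Notations and conventions}

Manifolds are Hausdorff and second countable, and $X$ is always connected. We identify a holomorphic vector bundle with its sheaf of sections. Spaces of sections carry the topology of locally uniform convergence, so they are separable Fr\'echet spaces. A morphism of sheaves $T\colon E\to F$ is \emph{continuous} if $T_{V}\colon E(V)\to F(V)$ is continuous for every open $V$.

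We write $k$ for a subfield of $\CC$. Note that a morphism is additive if and only if it is $\QQ$-linear. We set $D(r):=\{w\in\CC\colon|w|<r\}$, and $\NN$ contains $0$.

\section{Differential operators of infinite order}\label{sec:operators}

For $V\subseteq\CC^{n}$ open, $\cD^{\infty}(V)$ consists of the series $\sum_{\alpha\in\NN^{n}}a_{\alpha}\partial^{\alpha}$ with $a_{\alpha}\in\cO(V)$ such that
\begin{equation}\label{eq:decay}
 \left(\alpha!\,|a_{\alpha}|\right)^{1/|\alpha|}\to0\quad\text{locally uniformly as }|\alpha|\to\infty .
\end{equation}
An element of $\cD^{\infty}(E,F)$ is a morphism of sheaves $E\to F$ which is locally a matrix of such series.

\begin{thm}[Ishimura~\cite{Is78}]\label{thm:ishimura}
For $V\subseteq\CC^{n}$ open, the continuous $\CC$-linear endomorphisms of the sheaf $\cO_{V}$ are precisely the elements of $\cD^{\infty}(V)$.
\end{thm}

\begin{lem}\label{lem:additive}
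Every continuous additive morphism $T\colon E\to F$ lies in $\cD^{\infty}(E,F)$.
\end{lem}

\begin{proof}
The statement is local, so let $E=F=\cO$ on a ball $V\subseteq\CC^{n}$. By continuity $T$ is real linear. It is therefore the sum of a $\CC$-linear and an antilinear continuous morphism. By Theorem~\ref{thm:ishimura}, it suffices to show that the antilinear part $S$ vanishes.

Take any point of $V$ as the origin, and choose $r>0$ with $\{|z|\leq2r\}\subseteq V$. Cover $\{|z|\leq r\}$ by finitely many small balls. Continuity on these gives a constant $C$ with
\begin{equation*}
 |Sf(z)|\leq C\sup_{|z'-z|\leq r/2}|f(z')|\qquad\text{for }|z|\leq r\text{ and }f\in\cO(\CC^{n}).
\end{equation*}
Put $e_{s}(z):=\exp(\overline{s}\cdot z)$ for $s\in\CC^{n}$. Since $S$ is antilinear and continuous, $H(z,s):=(Se_{s})(z)$ is holomorphic on $V\times\CC^{n}$. For $|z|\leq r$ it satisfies
\begin{equation*}
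 |H(z,s)|\leq C\exp\left(\Real(\overline{s}\cdot z)+r|s|/2\right).
\end{equation*}
Fix $s$ and let $\lambda>0$. On $|z|=r$, the holomorphic function $z\mapsto H(z,s-\lambda z)$ is bounded by $C\exp(2r|s|-\lambda r^{2}/2)$. Apply the maximum principle and let $\lambda\to\infty$ to find $H(0,s)=0$.

The origin was arbitrary, and moving it only multiplies $e_{s}$ by a constant. Hence $Se_{s}=0$ for all $s$. The $e_{s}$ span a dense subspace of the holomorphic functions on any ball, so $S=0$.
\end{proof}

\section{Residues and local systems}\label{sec:residues}

\subsection{Germs of finite determination}\label{subsec:germs}

\begin{defn}
A germ of a section of a holomorphic vector bundle on a connected manifold $X'$ is \emph{$k$-finite on $X'$} if it continues analytically along every path in $X'$, and its continuations along loops span a finite-dimensional $k$-vector space.
\end{defn}

Germs of global sections are $k$-finite, and so are sums and products of $k$-finite germs. Fix vector bundles $E$ and $F$ on $X$. Throughout \S\ref{sec:residues}, we assume the following.

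\begin{condition}\label{cond}
There are a connected open subset $X'\subseteq X$, a proper holomorphic submersion $\pi\colon X'\to B$ with connected fibres $X_{b}$ of dimension $d\geq1$, and a point $x\in X'$, together with
\begin{itemize}
\item[(i)] germs of functions $w_{1},\dots,w_{d}$ at $x$ which are $k$-finite on $X'$ and restrict to local coordinates on the fibre through $x$, and
\item[(ii)] germs of sections $\eta_{1},\dots,\eta_{\rho}$ of $F^{\vee}\otimes\Omega^{d}_{X'/B}$ at $x$ which are $k$-finite on $X'$ and form a local frame.
\end{itemize}
\end{condition}

We may shrink $B$ around $\pi(x)$, and replace $w_{j}$ by $\lambda(w_{j}-w_{j}(x))$ for large $\lambda$. So we assume that $B$ is a ball or a point, and that $(\pi,w)$ identifies a neighbourhood $W$ of $x$ with $B\times D(10)^{d}$. We can take $W$ inside any given neighbourhood of $x$. In particular, we assume that $E$ is trivial on $W$ and that the $\eta_{e}$ form a frame on $W$. Fix a relatively compact ball $U\subseteq B$ around $\pi(x)$, and put $X_{U}:=\pi^{-1}(U)$.

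\begin{defn}
For $i\in\NN$, consider the tuple
\begin{equation*}
 \sigma_{i}:=\left(w^{\alpha}\eta_{e}\right)_{\alpha\in\NN^{d},\,|\alpha|\leq i,\ 1\leq e\leq\rho}.
\end{equation*}
It is a section over $W$ of a finite sum of copies of $F^{\vee}\otimes\Omega^{d}_{X'/B}$. Let $L_{i}$ be the subsheaf of $k$-vector spaces spanned by all analytic continuations of $\sigma_{i}$ in $X'$.
\end{defn}

By Condition~\ref{cond}, $L_{i}$ is a local system of finite rank over $k$ on $X'$. Forgetting components defines a morphism $L_{i+1}\to L_{i}$ with $\sigma_{i+1}\mapsto\sigma_{i}$. Projection to the component $(\alpha,e)$ defines an $\cO$-linear morphism
\begin{equation}\label{eq:pairing}
 L_{i}\otimes_{k}F\to\Omega^{d}_{X'/B},\qquad\sigma_{i}\otimes f\mapsto w^{\alpha}\langle\eta_{e},f\rangle .
\end{equation}

\subsection{Residue classes}

For $a\in\{0,6\}$, let $A_{a}:=\{w\in\CC\colon2<|w-a|<3\}$ and
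\begin{equation*}
 V_{a}:=U\times A_{a}^{d}\subseteq W.
\end{equation*}
Write $\oint_{a}$ for the fibrewise integral over the torus $|w_{1}-a|=\dots=|w_{d}-a|=5/2$. Choose a smooth radial function $\chi$ on $\CC$ which is $1$ on $D(2.3)$ and $0$ outside $D(2.7)$. Set
\begin{equation*}
 \Theta_{a}:=\dbar\chi(w_{1}-a)\wedge\dots\wedge\dbar\chi(w_{d}-a).
\end{equation*}
This form is supported in $S_{a}:=U\times\{9/4\leq|w-a|\leq11/4\}^{d}$, which is closed in $X_{U}$. We extend it by zero. If $u$ is a holomorphic $d$-form on $X_{b}\cap V_{a}$, then Stokes' theorem in each variable gives
\begin{equation}\label{eq:stokes}
 \int_{X_{b}}u\wedge\Theta_{a}=\pm\oint_{a}u,
\end{equation}
with a sign that only depends on $d$.

The next construction is a form of the usual cohomological description of residues, cf.~\cite[Chapter 5, \S1]{GH78}. We arrange it so that it does not use any $\cO$-module structure.

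\begin{construction}\label{constr}
The pair $(V_{a},V_{a}\setminus S_{a})$ is the product of $U$, a torus, and $d$ pairs consisting of an open interval and the complement of a compact subinterval. Hence $H^{d}_{S_{a}}(V_{a},\QQ)\cong\QQ$. The closed form $d\chi(w_{1}-a)\wedge\dots\wedge d\chi(w_{d}-a)$ has integral $\pm1$ over the product of the intervals. It therefore represents a generator $\kappa_{a}$ of this group.

Let $\cG$ be any sheaf of $\QQ$-vector spaces on $X_{U}$. A section $g\in\cG(V_{a})$ is a morphism $\QQ\to\cG|_{V_{a}}$. Define $c^{a}(g)$ to be the image of $\kappa_{a}$ under
\begin{equation*}
 H^{d}_{S_{a}}(V_{a},\QQ)\stackrel{g}{\longrightarrow}H^{d}_{S_{a}}(V_{a},\cG)=H^{d}_{S_{a}}(X_{U},\cG)\longrightarrow H^{d}(X_{U},\cG).
\end{equation*}
This is functorial in $\cG$.

Suppose that $\cG$ is a holomorphic vector bundle. Then $\omega\mapsto g\,\omega^{0,\bullet}$ is a morphism from the de Rham resolution of $\CC$ to the Dolbeault resolution of $\cG$ on $V_{a}$, and it extends $g$. Thus $c^{a}(g)$ is the Dolbeault class of $g\Theta_{a}$.
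\end{construction}

For $G\in\{E,F\}$, put $M_{G}:=G(V_{0})\oplus G(V_{6})$, and write its elements as $f=(f^{0},f^{6})$. Define
\begin{equation*}
 c_{i}^{G}\colon M_{G}\to H^{d}(X_{U},L_{i}\otimes_{k}G),\qquad f\mapsto c^{0}(\sigma_{i}\otimes f^{0})+c^{6}(\sigma_{i}\otimes f^{6}).
\end{equation*}
For $\alpha\in\NN^{d}$, we also have the continuous linear maps
\begin{equation*}
 \Res^{a}_{\alpha,e}\colon F(V_{a})\to\cO(U),\qquad f\mapsto\oint_{a}w^{\alpha}\langle\eta_{e},f\rangle .
\end{equation*}

\subsection{The kernels of the class maps}

Set $N_{i}:=\ker c_{i}^{E}\subseteq M_{E}$. The morphisms $L_{i+1}\to L_{i}$ show that $N_{i+1}\subseteq N_{i}$.

\begin{lem}\label{lem:vanishing}
Let $T\colon E\to F$ be a $k$-linear morphism of sheaves. For $f\in N_{i}$ and $|\alpha|\leq i$,
\begin{equation*}
 \Res^{0}_{\alpha,e}(Tf^{0})+\Res^{6}_{\alpha,e}(Tf^{6})=0.
\end{equation*}
\end{lem}

\begin{proof}
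Apply the functoriality of Construction~\ref{constr} to $1\otimes T\colon L_{i}\otimes_{k}E\to L_{i}\otimes_{k}F$. It gives $c_{i}^{F}(Tf)=0$. Thus $\sum_{a}(\sigma_{i}\otimes Tf^{a})\Theta_{a}$ is $\dbar$-exact on $X_{U}$. Apply~(\ref{eq:pairing}) and restrict to a fibre $X_{b}$. The result is a $\dbar$-exact $(d,d)$-form on a compact manifold of dimension $d$, so its integral is zero. Now use~(\ref{eq:stokes}).
\end{proof}

\begin{lem}\label{lem:frechet}
Each $N_{i}$ carries a separable Fr\'echet topology such that the inclusions $N_{i}\to M_{E}$ and $N_{i+1}\to N_{i}$ are continuous.
\end{lem}

\begin{proof}
Consider the pairs $(f,h)$, where $f\in M_{E}$ and $h$ is a smooth $(0,d-1)$-form on $X_{U}$ with values in $L_{i}\otimes_{k}E$, such that $\dbar h=\sum_{a}(\sigma_{i}\otimes f^{a})\Theta_{a}$. They form a closed subspace of a separable Fr\'echet space. Its projection to $M_{E}$ is continuous with image $N_{i}$, and we give $N_{i}$ the quotient topology. The map $N_{i+1}\to N_{i}$ is continuous by the closed graph theorem.
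\end{proof}

The following proposition is the reason for working with two annuli.

\begin{prop}\label{prop:surjective}
The projection $N_{i}\to E(V_{0})$ is surjective for every $i$.
\end{prop}

\begin{proof}
Write $\cG:=L_{i}\otimes_{k}E$, a vector bundle on $X'$. It suffices to show that
\begin{equation}\label{eq:c6}
 E(V_{6})\to H^{d}(X_{U},\cG),\qquad g\mapsto c^{6}(\sigma_{i}\otimes g)
\end{equation}
is surjective. This map is $\cO(U)$-linear.

The sheaf $\cR:=R^{d}\pi_{*}\cG$ is coherent by Grauert's direct image theorem~\cite[Chapter 10]{GR84}. The Leray spectral sequence and Cartan's Theorem B give $H^{d}(X_{U},\cG)=\cR(U)$. As the fibres have dimension $d$, the functor $R^{d+1}\pi_{*}$ vanishes on coherent sheaves. Hence $R^{d}\pi_{*}$ is right exact on them, and the fibre of $\cR$ at $b\in B$ is $H^{d}(X_{b},\cG|_{X_{b}})$.

Let $(\epsilon_{l})$ be a frame of $E$ on $W$, and put $g_{\beta,l}:=\prod_{j}(w_{j}-6)^{\beta_{j}}\epsilon_{l}$ for $\beta\in\ZZ^{d}$. The forms $(\sigma_{i}\otimes g_{\beta,l})\Theta_{6}$ make sense over all of $B$ and define sections of $\cR$. We claim that these span the fibre of $\cR$ at every $b\in B$.

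By Serre duality, a linear form on that fibre is a global section of $\cG^{\vee}|_{X_{b}}\otimes\Omega^{d}_{X_{b}}$. Equivalently, it is a $k$-linear morphism of sheaves
\begin{equation*}
 \omega\colon L_{i}|_{X_{b}}\to E^{\vee}|_{X_{b}}\otimes\Omega^{d}_{X_{b}}.
\end{equation*}
Suppose it kills our sections. By~(\ref{eq:stokes}), $\oint_{6}\langle\omega(\sigma_{i}),g_{\beta,l}\rangle=0$ for all $\beta$ and $l$. So all Laurent coefficients of $\omega(\sigma_{i})$ vanish, and $\omega(\sigma_{i})=0$ on $W\cap X_{b}$. By the identity theorem, $\omega$ kills every continuation of $\sigma_{i}$ along a path in $X_{b}$. These continuations span $L_{i}|_{X_{b}}$, because $X_{b}\to X'$ is a homotopy equivalence by Ehresmann's theorem. Thus $\omega=0$, which proves the claim.

By Nakayama's lemma and the compactness of $\overline{U}$, finitely many of our sections generate $\cR|_{U}$. By Theorem B they generate the $\cO(U)$-module $\cR(U)$. Hence~(\ref{eq:c6}) is surjective.
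\end{proof}

\section{Automatic continuity and finiteness of the order}

\subsection{Theorems}\label{subsec:theorems}

\begin{thm}\label{thm:continuity}
Let $E$ and $F$ be holomorphic vector bundles on $X$, and assume Condition~\ref{cond}. Then every $k$-linear morphism of sheaves $T\colon E\to F$ is continuous, and lies in $\cD^{\infty}(E,F)$.
\end{thm}

The proof is given in \S\ref{subsec:continuity}. We first draw the consequences.

\begin{thm}\label{thm:additive}
Let $X$ be as in Theorem~\ref{intro:additive}, and let $E$ be a holomorphic vector bundle on $X$. Then every additive morphism of sheaves $E\to\cO_{X}$ lies in $\cD^{\infty}(E,\cO_{X})$.
\end{thm}

\begin{proof}
We check Condition~\ref{cond} for $k=\QQ$ and $F=\cO_{X}$. Let $\pi\colon X'\to B$ be the given submersion. By Grauert's semicontinuity and base change theorems, we may shrink $B$ to a ball over which every holomorphic $1$-form on a fibre extends to a section of $\Omega^{1}_{X'/B}$. Choose such sections $\omega_{1},\dots,\omega_{d}$ which are independent at a point $x$. They are closed on each fibre, because the fibres are compact K\"ahler. After shrinking $B$ again, $\pi$ has a holomorphic section through $x$.

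Let $\widetilde{X}'$ be the universal cover of $X'$, with deck group $\Gamma$. Its fibres over $B$ are connected and simply connected, and $\Gamma$ is finitely generated. Integrate $\omega_{j}$ along these fibres, starting from a lift of the section. This gives a holomorphic function $w_{j}$ on $\widetilde{X}'$. For $\gamma\in\Gamma$, the difference $\gamma^{*}w_{j}-w_{j}$ is constant on the fibres. So $\gamma\mapsto\gamma^{*}w_{j}-w_{j}$ is a homomorphism $\Gamma\to\cO(B)$. Its image is finitely generated, hence the germ of $w_{j}$ at $x$ is $\QQ$-finite. This is (i). For (ii), take $\eta_{1}:=\omega_{1}\wedge\dots\wedge\omega_{d}$.
\end{proof}

\begin{thm}\label{thm:peetre}
Let $X=\Gamma\backslash\dom$ be a compact complex manifold whose universal cover $\dom$ is a bounded symmetric domain. Then every $\CC$-linear morphism of sheaves $T\colon E\to F$ between holomorphic vector bundles on $X$ is a differential operator of finite order.
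\end{thm}

For the proof, we refer to \S\ref{subsec:order}.

\begin{cor}\label{cor:curves}
Let $X$ be a Riemann surface.
\begin{itemize}
\item[(i)] The conclusion of Theorem~\ref{thm:peetre} holds on $X$ if and only if $X$ is compact of genus at least two.
\item[(ii)] In that case, every additive endomorphism of $\cO_{X}$ is multiplication by a complex number.
\end{itemize}
\end{cor}

\begin{proof}
(i) A compact surface of genus at least two is covered by the disc, so Theorem~\ref{thm:peetre} applies. Any other Riemann surface is $\PP^{1}$, an elliptic curve, or Stein. It thus carries a non-zero holomorphic vector field $\xi$. Cauchy's estimates along the flow of $\xi$ bound $|\xi^{m}f|$ locally by $C^{m+1}m!$. Hence $\sum_{m}\xi^{m}/(m!)^{2}$ is an endomorphism of $\cO_{X}$. It has infinite order wherever $\xi\neq0$.

(ii) An additive endomorphism $P$ lies in $\cD^{\infty}(X)$ by Theorem~\ref{thm:additive}. Let $\omega\neq0$ be a holomorphic $1$-form, and write $w$ for a local primitive. Away from the zeros of $\omega$, we have $P=\sum_{m}a_{m}\partial_{w}^{m}$ with globally defined coefficients. As in~\cite[Definition 4.5]{ABB18}, these are recovered by the formula
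\begin{equation*}
 m!\,a_{m}=\sum_{j=0}^{m}\binom{m}{j}(-w)^{m-j}P(w^{j}).
\end{equation*}
The right-hand side is holomorphic at the zeros of $\omega$ too, so each $a_{m}$ is constant. Now $\omega$ has a zero, near which we can take $w=z^{l}$ with $l\geq2$. On a punctured disc,
\begin{equation*}
 Pz=\sum_{m\geq0}m!\,a_{m}\binom{1/l}{m}z^{1-lm}.
\end{equation*}
Since $Pz$ is holomorphic at $z=0$, we get $a_{m}=0$ for all $m\geq1$.
\end{proof}

\subsection{Proof of the continuity theorem}\label{subsec:continuity}

We prove Theorem~\ref{thm:continuity}. Fix a $k$-linear morphism $T\colon E\to F$, and keep the notation of \S\ref{sec:residues}.

\subsubsection{Principal parts}

\begin{prop}\label{prop:principal}
The map $\Res^{0}_{\alpha,e}\circ\,T\colon E(V_{0})\to\cO(U)$ is continuous for all $\alpha$ and $e$.
\end{prop}

\begin{proof}
Choose a compact subset $U_{0}\subseteq U$ with non-empty interior. For $b\in U_{0}$, define a linear form on $M_{F}$ by
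\begin{equation*}
 \ell_{b,\alpha,e}(f):=\left(\Res^{0}_{\alpha,e}f^{0}+\Res^{6}_{\alpha,e}f^{6}\right)(b).
\end{equation*}
Each of these is bounded by a multiple of one and the same seminorm, namely the supremum over the two tori above $U_{0}$ in a fixed trivialisation. By Lemma~\ref{lem:vanishing}, $\ell_{b,\alpha,e}\circ T$ vanishes on $N_{|\alpha|}$. Lemmas~\ref{lem:frechet} and~\ref{lem:hump} therefore give a single index $i$ such that all the $\ell_{b,\alpha,e}\circ T$ are continuous on $N_{i}$.

Let $Z\subseteq M_{F}$ be the common kernel of the $\ell_{b,\alpha,e}$. It is closed. By Lemma~\ref{lem:closedgraph}, the map $N_{i}\to M_{F}/Z$ induced by $T$ is continuous.

We claim that $\Res^{0}_{\alpha,e}f^{0}=0$ for $f\in Z$. By Runge's theorem there are polynomials $p_{\nu}$ in one variable which tend uniformly to $1$ on $|w|\leq5/2$ and to $0$ on $|w-6|\leq5/2$. At every $b\in U_{0}$, we have
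\begin{equation*}
 0=\sum_{a}\oint_{a}p_{\nu}(w_{1})w^{\alpha}\langle\eta_{e},f^{a}\rangle\longrightarrow\Res^{0}_{\alpha,e}f^{0}.
\end{equation*}
The claim follows from the identity theorem on $U$.

Consequently, $f\mapsto\Res^{0}_{\alpha,e}(Tf^{0})$ is continuous on $N_{i}$. The projection $N_{i}\to E(V_{0})$ is open by Proposition~\ref{prop:surjective} and the open mapping theorem. This gives the result.
\end{proof}

\subsubsection{From principal parts to sections}

Let $\gamma_{+}$ and $\gamma_{-}$ be the closed upper and lower halves of the unit circle. Consider the Riemann surfaces
\begin{equation*}
 Y_{\pm}:=\left\{(w,y)\colon w\in D(3)\setminus\gamma_{\pm},\ y^{2}=w^{2}-9/4\neq0\right\}.
\end{equation*}
Each is an unramified double cover of a connected domain which contains $A_{0}$ and $D(1)$. It is connected, since a small loop around $3/2$ exchanges the sheets. Fix a branch of $y$ on $A_{0}$ and a branch of $y$ on $D(5/4)$. They single out a sheet over $A_{0}$ and a sheet over $D(1)$.

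For $s\in\{+,-\}^{d}$, the map $Y_{s}:=U\times Y_{s_{1}}\times\dots\times Y_{s_{d}}\to W$ is a local biholomorphism. For $G\in\{E,F\}$, let $G_{s}$ be the space of sections of the pullback of $G$ to $Y_{s}$ which are odd under each of the involutions $y_{j}\mapsto-y_{j}$. It is a separable Fr\'echet space. The pullback of $T$ to $Y_{s}$ is additive and commutes with these involutions. So it defines a map $T\colon E_{s}\to F_{s}$. Restriction to the chosen sheet is a continuous map $G_{s}\to G(V_{0})$ which commutes with $T$.

\begin{lem}\label{lem:odd}
The map $T\colon E_{s}\to F_{s}$ is continuous.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:principal} and Lemma~\ref{lem:closedgraph}, it suffices to show that the $\Res^{0}_{\alpha,e}$ have no common kernel on $F_{s}$.

First let $g$ be an odd holomorphic function on $Y_{\pm}$ with $\oint_{0}w^{m}g\,dw=0$ for all $m\geq0$. Its Laurent series on the chosen sheet over $A_{0}$ has no negative terms. So $g$ agrees on that sheet with a function $h\in\cO(D(3))$. Since $Y_{\pm}$ is connected, $g$ is the pullback of $h$. Thus $g$ is both odd and even, and $g=0$.

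Now let $f\in F_{s}$ lie in the common kernel, and write $\langle\eta_{e},f\rangle=g_{e}\,dw_{1}\wedge\dots\wedge dw_{d}$. The function $g_{e}$ is odd in each $y_{j}$. Fix $b\in U$, multiply $g_{e}$ by a monomial in $w_{2},\dots,w_{d}$, and integrate over the circles in these variables. The previous paragraph shows that the resulting function on $Y_{s_{1}}$ vanishes. We may therefore fix any point of $Y_{s_{1}}$ and repeat the argument in the remaining variables. By induction $g_{e}=0$. As the $\eta_{e}$ form a frame, $f=0$.
\end{proof}

\begin{lem}\label{lem:polydisc}
The map $E(U\times D(5/4)^{d})\to F(U\times D(1)^{d})$ induced by $T$ is continuous.
\end{lem}

\begin{proof}
Use the trivialisation of $E$ on $W$. Given a section $f$ over $U\times D(5/4)^{d}$, define $f_{s}\in E_{s}$ by
\begin{equation*}
 f_{s}(b,w,y):=\frac{y_{1}\cdots y_{d}}{(2\pi\sqrt{-1})^{d}}\int_{\gamma_{s_{1}}\times\dots\times\gamma_{s_{d}}}\frac{f(b,\zeta)\,d\zeta_{1}\cdots d\zeta_{d}}{\prod_{j}y(\zeta_{j})(\zeta_{j}-w_{j})}.
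\end{equation*}
Here $y(\zeta_{j})$ is the chosen branch on $D(5/4)$, which has no zeros. The map $f\mapsto f_{s}$ is continuous. Cauchy's formula gives $f=\sum_{s}f_{s}$ on the chosen sheets over $U\times D(1)^{d}$. Hence $Tf=\sum_{s}Tf_{s}$ there, and Lemma~\ref{lem:odd} applies.
\end{proof}

\subsubsection{Propagation of continuity}

Call a point of $X$ \emph{regular} if $T_{V}$ is continuous for every connected open neighbourhood $V$ of that point. We will use the following consequence of the identity theorem and Lemma~\ref{lem:closedgraph}:
\begin{itemize}
\item[($*$)] Let $V$ be connected. If the map $E(V)\to F(V')$ induced by $T$ is continuous for one non-empty open $V'\subseteq V$, then $T_{V}$ is continuous.
\end{itemize}

\begin{lem}\label{lem:propagation}
If one point of $X$ is regular, then $T$ is continuous.
\end{lem}

\begin{proof}
Let $P=\prod_{j}P_{j}$ be a coordinate polydisc on which $E$ is trivial and which contains a regular point $p$. We show that every $q\in P$ is regular.

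Let $V$ be a connected neighbourhood of $q$. Choose a polydisc $Q=\prod_{j}Q_{j}$ around $q$, with closure in $P\cap V$, such that $p_{j}\notin\partial Q_{j}$ for all $j$. Cut each circle $\partial Q_{j}$ into two closed arcs $\delta_{j,\pm}$. Cauchy's formula writes $f\in E(V)$ on $Q$ as a finite sum $\sum_{s}h_{s}$, where $h_{s}$ is holomorphic on
\begin{equation*}
 P_{s}:=\prod_{j}\left(P_{j}\setminus\delta_{j,s_{j}}\right)
\end{equation*}
and depends continuously on $f$. Each $P_{s}$ is connected and contains both $p$ and $Q$. So $T_{P_{s}}$ is continuous, and $(Tf)|_{Q}=\sum_{s}(Th_{s})|_{Q}$ depends continuously on $f$. By ($*$), $T_{V}$ is continuous.

It follows that the set of regular points is open and closed, so it is all of $X$. Thus $T_{V}$ is continuous for connected $V$. The general case follows by taking products over connected components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
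Let $V$ be a connected neighbourhood of the point $x$ in Condition~\ref{cond}. Make the choices in \S\ref{subsec:germs} so that $W\subseteq V$. By Lemma~\ref{lem:polydisc} and ($*$), $T_{V}$ is continuous. Hence $x$ is regular. Now apply Lemmas~\ref{lem:propagation} and~\ref{lem:additive}.
\end{proof}

\subsection{Proof of Peetre's theorem}\label{subsec:order}

We prove Theorem~\ref{thm:peetre}. Let $n:=\dim X\geq1$. We use the following classical facts, see~\cite{Mok89}. The group $\Aut(\dom)$ is transitive and has finitely many components. The domain $\dom$ is an open subset of its compact dual $Y$, and the action of the identity component extends to $Y$. The line bundles $K_{X}$ and $K_{Y}^{-1}$ are ample. Finally, $\dom$ can be realised as a bounded, convex and circular domain around $0\in\CC^{n}$.

\begin{lem}\label{lem:symmetric}
Condition~\ref{cond} holds for $k=\CC$ and every $F$, with $X'=X$ and $B$ a point.
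\end{lem}

\begin{proof}
As in the Eichler--Shimura construction, we multiply automorphic forms by vectors of a finite-dimensional representation. Fix $x\in X$ and a lift $\widetilde{x}\in\dom$. For large $m$, ampleness provides
\begin{itemize}
\item a section $\theta\in H^{0}(X,K_{X}^{m})$ with $\theta(x)\neq0$,
\item sections $\theta_{e}\in H^{0}(X,F^{\vee}\otimes K_{X}^{m+1})$ which form a frame at $x$, and
\item sections $v_{0},\dots,v_{n}\in H^{0}(Y,K_{Y}^{-m})$ such that $v_{0}(\widetilde{x})\neq0$ and $v_{1}/v_{0},\dots,v_{n}/v_{0}$ are local coordinates centred at $\widetilde{x}$.
\end{itemize}
On $\dom$, the products $w_{j}:=\theta v_{j}$ for $1\leq j\leq n$ are functions, and they are local coordinates at $\widetilde{x}$. The products $\eta_{e}:=\theta_{e}v_{0}$ are sections of the pullback of $F^{\vee}\otimes K_{X}$, and they form a frame at $\widetilde{x}$. The factors $\theta$ and $\theta_{e}$ are $\Gamma$-invariant. A subgroup of finite index in $\Gamma$ preserves the finite-dimensional space $H^{0}(Y,K_{Y}^{-m})$. Hence the $\Gamma$-translates of each $w_{j}$ and each $\eta_{e}$ span a finite-dimensional space.
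\end{proof}

\begin{prop}\label{prop:order}
Every $P\in\cD^{\infty}(E,F)$ on $X$ has finite order.
\end{prop}

\begin{proof}
\emph{Step 1: Kobayashi balls.} Rescale $\dom$ so that it lies in the Euclidean unit ball and has a boundary point $u$ with $|u|=1$. Then $\lambda u\in\dom$ for $|\lambda|<1$. Let $B(\zeta,\varepsilon)\subseteq\dom$ denote the open ball for the Kobayashi distance. This distance is complete and $\Aut(\dom)$-invariant, and holomorphic maps do not increase it~\cite{Ko98}. Comparing $\dom$ with an inscribed Euclidean ball and with the unit ball, we find $a>0$ such that
\begin{equation}\label{eq:origin}
 \{|z|<a\varepsilon\}\subseteq B(0,\varepsilon)\subseteq\{|z|<\varepsilon\}\qquad\text{for }0<\varepsilon\leq1.
\end{equation}

The Kobayashi ball of radius $\varepsilon$ around $\zeta$ in the unit ball is the image of $\{|z|<\tanh\varepsilon\}$ under the standard involution $\varphi_{\zeta}$ which exchanges $0$ and $\zeta$. Put $t:=\sqrt{1-|\zeta|^{2}}$, and write $z=z'+z''$ with $z'\in\CC\zeta$ and $z''\perp\zeta$. Then
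\begin{equation*}
 \varphi_{\zeta}(z)-\zeta=-\frac{t^{2}z'+tz''}{1-\langle z,\zeta\rangle}.
\end{equation*}
Since $1-\tanh1>1/5$, we get $B(\zeta,\varepsilon)\subseteq\{|z-\zeta|<5t\varepsilon\}$ for $\varepsilon\leq1$. Choose $0<r<1$ with $10\sqrt{1-r^{2}}\leq a$. Together with~(\ref{eq:origin}), this gives
\begin{equation}\label{eq:translate}
 B(\lambda u,2\varepsilon)\subseteq\lambda u+B(0,\varepsilon)\qquad\text{for }|\lambda|=r\text{ and }0<\varepsilon\leq1/2.
\end{equation}

\emph{Step 2: A doubling estimate.} Choose Hermitian metrics on $E$ and $F$, and pull everything back to $\dom$. Define
\begin{equation*}
 \nu(\varepsilon):=\sup\left\{|Pf(p)|\colon p\in\dom,\ f\in E(B(p,\varepsilon)),\ |f|\leq1\right\}.
\end{equation*}
By $\Gamma$-invariance, it suffices to let $p$ range over a fixed compact set $K$. Since $P$ is continuous, $\nu(\varepsilon)$ is finite. We claim that there is a constant $C$ with
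\begin{equation}\label{eq:doubling}
 \nu(\varepsilon)\leq C\nu(2\varepsilon)\qquad\text{for }0<\varepsilon\leq1/2.
\end{equation}

The domain $\dom$ is contractible and Stein, so we may trivialise $E$ and $F$ on it~\cite{Gr58}. Let $\dom_{0}$ be the union of the balls $B(\lambda u,1)$ for $|\lambda|\leq r$. Given $p\in K$, choose $g\in\Aut(\dom)$ with $g(0)=p$. The set $g(\dom_{0})$ lies in a compact subset of $\dom$ which is independent of $p$. On it, our metrics are comparable to the standard metrics of the trivialisations. Now pull back along $g$. Then $p=0$, the function $\nu$ is unchanged, and the metrics on $\dom_{0}$ are comparable to the standard ones with constants independent of the original point $p$.

Write $P=\sum_{\alpha}a_{\alpha}\partial^{\alpha}$ in these coordinates. Let $f\in E(B(0,\varepsilon))$ with $|f|\leq1$. By~(\ref{eq:decay}) and Cauchy's estimates,
\begin{equation*}
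 \Phi(\zeta):=\sum_{\alpha}a_{\alpha}(\zeta)\,\partial^{\alpha}f(0)
\end{equation*}
is holomorphic on $\dom$. It is the value at $\zeta$ of $P$ applied to the translate $z\mapsto f(z-\zeta)$. If $\zeta=\lambda u$ with $|\lambda|=r$, then~(\ref{eq:translate}) shows that this translate is defined and uniformly bounded on $B(\zeta,2\varepsilon)$. So $|\Phi(\zeta)|$ is at most a fixed multiple of $\nu(2\varepsilon)$. By the maximum principle on the disc $\{\lambda u\colon|\lambda|\leq r\}$, the same bound holds for $\Phi(0)=Pf(0)$. This proves~(\ref{eq:doubling}).

\emph{Step 3: The order.} Iterating~(\ref{eq:doubling}) gives $\nu(2^{-j})\leq C^{j}\nu(1)$. Apply this in the coordinates of Step 2 to the sections $z^{\alpha}v$, where $v$ is a constant unit vector. By~(\ref{eq:origin}), there is a constant $C'$ with
\begin{equation*}
 \alpha!\,|a_{\alpha}(0)v|\leq C'C^{j}2^{-j|\alpha|}\qquad\text{for all }j\in\NN.
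\end{equation*}
Fix $m$ with $2^{m}\geq C$. Letting $j\to\infty$, we find $a_{\alpha}(0)=0$ for $|\alpha|>m$. That is, $Pf(p)$ only depends on the $m$-jet of $f$ at $p$. The integer $m$ is independent of $p$, so $P$ has order at most $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peetre}]
Lemma~\ref{lem:symmetric} and Theorem~\ref{thm:continuity} give $T\in\cD^{\infty}(E,F)$. Now apply Proposition~\ref{prop:order}.
\end{proof}

\appendix

\section{Functional analysis}\label{app}

We need the following two results for maps which are only additive.

\begin{lem}\label{lem:closedgraph}
Let $S\colon M\to M'$ be an additive map between separable Fr\'echet spaces. Let $(q_{j})$ be a family of continuous linear maps from $M'$ to Hausdorff topological vector spaces, with $\bigcap_{j}\ker q_{j}=0$. If every $q_{j}\circ S$ is continuous, then so is $S$.
\end{lem}

\begin{proof}
The graph of $S$ is the set of pairs $(x,y)$ with $q_{j}(Sx)=q_{j}(y)$ for all $j$, so it is closed. A homomorphism of Polish groups with closed graph is continuous~\cite[Theorems 9.10 and 14.12]{Ke95}.
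\end{proof}

The next lemma is a variant of the gliding hump theorems of Pt\'ak~\cite{Pt68} and Albrecht--Neumann~\cite{AN79}.

\begin{lem}\label{lem:hump}
Let $N_{0}\supseteq N_{1}\supseteq\cdots$ be Fr\'echet spaces with continuous linear inclusions. Let $S\colon N_{0}\to M$ be an additive map to a vector space with a seminorm $p$. Let $(\ell_{j})_{j\in J}$ be linear forms on $M$ such that, for each $j$,
\begin{itemize}
\item[(i)] $|\ell_{j}|\leq C_{j}p$ for some $C_{j}>0$, and
\item[(ii)] $\ell_{j}\circ S$ vanishes on $N_{i}$ for some $i$.
\end{itemize}
Then there is an $i$ such that $\ell_{j}\circ S$ is continuous on $N_{i}$ for all $j\in J$.
\end{lem}

\begin{proof}
Suppose not. An additive map to $\CC$ which is bounded by $C$ on a neighbourhood $V$ of zero is bounded by $C/m$ on $V/m$, and is therefore continuous. So a discontinuous one is unbounded on every neighbourhood of zero.

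Fix a complete invariant metric $d_{i}$ on each $N_{i}$. Starting from $i_{1}=0$, we choose $j_{\nu}$, $x_{\nu}$ and $i_{\nu+1}$ recursively. Pick $j_{\nu}$ such that $\ell_{j_{\nu}}\circ S$ is discontinuous on $N_{i_{\nu}}$. Then pick $x_{\nu}\in N_{i_{\nu}}$ with
\begin{equation*}
 d_{i}(x_{\nu},0)\leq2^{-\nu}\text{ for all }i\leq i_{\nu},\qquad\left|\ell_{j_{\nu}}S(x_{1}+\dots+x_{\nu})\right|>\nu C_{j_{\nu}}.
\end{equation*}
Finally, pick $i_{\nu+1}>i_{\nu}$ such that $\ell_{j_{\nu}}\circ S$ vanishes on $N_{i_{\nu+1}}$.

The series $x:=\sum_{\nu}x_{\nu}$ converges in $N_{0}$, and its tail $\sum_{\mu>\nu}x_{\mu}$ converges in $N_{i_{\nu+1}}$. Therefore
\begin{equation*}
 C_{j_{\nu}}p(Sx)\geq\left|\ell_{j_{\nu}}Sx\right|=\left|\ell_{j_{\nu}}S(x_{1}+\dots+x_{\nu})\right|>\nu C_{j_{\nu}}
\end{equation*}
for every $\nu$. This is impossible, since $p(Sx)$ is finite.
\end{proof}

\begin{thebibliography}{99}

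\bibitem{AN79}
E.~Albrecht and M.~Neumann, \emph{Automatische Stetigkeitseigenschaften einiger Klassen linearer Operatoren}, Math. Ann. \textbf{240} (1979), 251--280.

\bibitem{ABB18}
K.~Ardakov and O.~Ben-Bassat, \emph{Bounded linear endomorphisms of rigid analytic functions}, Proc. London Math. Soc. \textbf{117} (2018), 881--900.

\bibitem{Gr58}
H.~Grauert, \emph{Analytische Faserungen \"uber holomorph-vollst\"andigen R\"aumen}, Math. Ann. \textbf{135} (1958), 263--273.

\bibitem{GR84}
H.~Grauert and R.~Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem{GH78}
P.~Griffiths and J.~Harris, \emph{Principles of algebraic geometry}, Wiley, 1978.

\bibitem{Is78}
R.~Ishimura, \emph{Homomorphismes du faisceau des germes de fonctions holomorphes dans lui-m\^eme et op\'erateurs diff\'erentiels}, Mem. Fac. Sci. Kyushu Univ. Ser. A \textbf{32} (1978), 301--312.

\bibitem{Ke95}
A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

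\bibitem{Ko98}
S.~Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.

\bibitem{Mok89}
N.~Mok, \emph{Metric rigidity theorems on Hermitian locally symmetric manifolds}, World Scientific, 1989.

\bibitem{Pe59}
J.~Peetre, \emph{Une caract\'erisation abstraite des op\'erateurs diff\'erentiels}, Math. Scand. \textbf{7} (1959), 211--218; rectification, ibid. \textbf{8} (1960), 116--120.

\bibitem{PS00}
F.~Prosmans and J.-P. Schneiders, \emph{A topological reconstruction theorem for $\mathcal{D}^{\infty}$-modules}, Duke Math. J. \textbf{102} (2000), 39--86.

\bibitem{Pt68}
V.~Pt\'ak, \emph{A uniform boundedness theorem and mappings into spaces of operators}, Studia Math. \textbf{31} (1968), 425--431.

\bibitem{SKK73}
M.~Sato, T.~Kawai, and M.~Kashiwara, \emph{Microfunctions and pseudo-differential equations}, Lecture Notes in Math., vol.~287, Springer, 1973, pp.~265--529.

\end{thebibliography}

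\end{document}
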